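\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mth}{Main theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\ve}{\varepsilon}
\newcommand{\bz}{\bar\zeta}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sym}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Closed forms for sums of interpolated\\ multiple $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Wakabayashi wrote the generating function for sums of $t$-interpolated multiple $q$-zeta values with given weight, depth and first $r$ heights as a combination of $r$ basic hypergeometric series. We write it as one series, and we determine when it reduces to Riemann $q$-zeta values. Even if infinitely many heights are recorded, exactly three families of specializations reduce: those of the full height formula, the Ohno--Zagier relation and the sum formula. We also list the individual sums that reduce, for every $r$ when $t$ is an indeterminate, and for $r=1$ when $t$ is any real number other than $0$ and $1/2$. At $t=1/2$ we find a further infinite family that reduces. All results are unconditional.
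\end{abstract}

\tableofcontents

\section{Introduction/Main theorem}

An index $\bk=(k_1,\ldots,k_l)$ of positive integers has weight $k_1+\cdots+k_l$ and depth $l$, and its $i$-height is the number of entries larger than $i$. It is admissible if $k_1\ge2$. For admissible $\bk$, Wakabayashi \cite{W} introduced the interpolated multiple $q$-zeta value
\[
\zeta_q^t(\bk)=\sum_{m_1\ge\cdots\ge m_l\ge1}t^{\#\{j\,\mid\,m_j=m_{j+1}\}}
\prod_{j=1}^l\frac{q^{(k_j-1)m_j}}{[m_j]^{k_j}}\in\Q[[q]][t],
\qquad [m]=\frac{1-q^m}{1-q},
\]
a $q$-analogue of Yamamoto's interpolation \cite{Y}. It is the multiple $q$-zeta value at $t=0$ and the zeta-star value at $t=1$. In depth one it is the Riemann $q$-zeta value $\zeta_q(k)$.

Fix $r\ge1$. Let $I_0(k,l,h_1,\ldots,h_r)$ be the set of admissible indices with weight $k$, depth $l$ and $i$-height $h_i$ for $i\le r$, and let $\xi_0^t(k,l,h_1,\ldots,h_r)$ be the sum of $\zeta_q^t(\bk)$ over this set. To record all heights at once, we take a sequence $w=(w_1,w_2,\ldots)$ and put
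\[
\Psi^t(w)=\sum_{k\ge2}\Psi^t_k(w),\qquad
\Psi^t_k(w)=\sum_{\substack{\bk\ \text{admissible}\\ \text{of weight }k}}w_{k_1}\cdots w_{k_l}\,\zeta_q^t(\bk).
\]
The substitution
\begin{equation}\label{sub}
w_j=u_{j+1}\quad(j\le r),\qquad w_j=u_{r+2}u_1^{j-r-1}\quad(j>r)
\end{equation}
turns $\Psi^t(w)$ into the generating function
\[
\Psi_0^t=\sum\xi_0^t(k,l,h_1,\ldots,h_r)\,
u_1^{k-l-\sum h_j}u_2^{l-h_1}u_3^{h_1-h_2}\cdots u_{r+1}^{h_{r-1}-h_r}u_{r+2}^{h_r}.
\]

The subject starts with the theorem of Ohno and Zagier \cite{OZ}: sums of multiple zeta values of given weight, depth and height are polynomials in Riemann zeta values. Okuda and Takeyama \cite{OT} proved its $q$-analogue. For star values, interpolated values or more heights, hypergeometric expressions were found in \cite{AKO,AOW,Li,LQ,T}. Li and Wakabayashi \cite{LW} unified these by expressing $\Psi_0^t$ through $r$ series ${}_{r+2}\phi_{r+1}$, with coefficients built from $q$-Stirling numbers. Later papers treat finite $q$-series \cite{LP} and, for $r=1$ and $q=1$, polynomial multiple zeta values \cite{HMS} and general level \cite{LWang}. These formulas do not decide when the conclusion of Ohno and Zagier remains true, and that is the question studied here.

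We call a $q$-series \emph{reducible} if it lies in
\[
\cP=\C(q)[\zeta_q(2),\zeta_q(3),\ldots]\subset\C((q)).
\]
Basic hypergeometric series are written as in \cite{GR}. Put $\ve=1-q$ and
\[
F(x)=\sum_{j\ge1}w_j\frac{\ve^jx^{j-1}}{(1-x)^j},\qquad F_0(x)=F(x)-\frac{\ve w_1}{1-x}.
\]
We also need the polynomials
\begin{align*}
U(x)&=(1-x-\ve u_1x)\sum_{j=2}^ru_{j+1}(\ve x)^{j-2}(1-x)^{r-j}+u_{r+2}(\ve x)^{r-1},\\
V_s(x)&=(1-x)^{r-1}(1-x-\ve u_1x)(1-x+s\ve u_2)+s\ve^2xU(x),
\end{align*}
and the parameters $a_i,b_i,c_i$ defined by
\[
\frac{V_{1-t}(qx)}{V_{1-t}(0)}=\prod_{i=1}^{r+1}(1-a_ix),\quad
\frac{V_{-t}(q^2x)}{V_{-t}(0)}=\prod_{i=1}^{r+1}(1-b_ix),\quad
\frac{U(qx)}{U(0)}=\prod_{i=1}^{r-1}(1-c_ix).
\]

\begin{mth}\leavevmode
\begin{itemize}
\item[(A)] For every sequence $w$,
\begin{equation}\label{master}
\Psi^t(w)=\sum_{m\ge1}\frac{F_0(q^m)}{1-tF(q^m)}\prod_{n=1}^{m-1}\frac{1+(1-t)F(q^n)}{1-tF(q^n)}.
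\end{equation}
In particular, for every $r$,
\[
\Psi_0^t=\frac{\ve^2qU(q)}{V_{-t}(q)}\,
{}_{2r+1}\phi_{2r}\left[\begin{matrix}q,a_1,\ldots,a_{r+1},qc_1,\ldots,qc_{r-1}\\
b_1,\ldots,b_{r+1},c_1,\ldots,c_{r-1}\end{matrix};q,\frac{qV_{1-t}(0)}{V_{-t}(0)}\right].
\]
\item[(B)] Let $t,w_1,w_2,\ldots$ be complex numbers. Then $\Psi_k^t(w)$ is reducible for all $k$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $w_1=0$;
\item[(b)] $t=0$, and there is $u\in\C$ with $w_j=w_2u^{j-2}$ for all $j\ge2$;
\item[(c)] there is $u\in\C$ with $w_j=w_1u^{j-1}$ for all $j\ge1$.
\end{itemize}
\item[(C)] Suppose that $I_0(k,l,h_1,\ldots,h_r)$ is not empty. Then $\xi_0^t(k,l,h_1,\ldots,h_r)$ lies in $\cP[t]$ if and only if
\begin{equation}\label{trivial}
l=h_1,\qquad\text{or}\qquad l=2,\qquad\text{or}\qquad k=l+1.
\end{equation}
If \eqref{trivial} fails, the sum is reducible for at most $l-2$ complex values of $t$, and these values are algebraic.
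\item[(D)] Let $r=1$ and let $t\ne0,1/2$ be real. A non-empty sum $\xi_0^t(k,l,h_1)$ is reducible if and only if \eqref{trivial} holds.
\end{itemize}
\end{mth}

Part (A) replaces the $r$ series of \cite{LW} by one. Its proof is elementary, and the product in \eqref{master} is the one that Li and Pan \cite{LP} found for finite sums over all indices. The substance of the theorem lies in the ``only if'' statements. Part (B) says that the three evaluations in Riemann $q$-zeta values discussed in \cite[\S2]{LW} are the only ones. Part (D) includes the zeta-star sums of Takeyama \cite{T}.

We do not determine the exceptional values of $t$ in (C) beyond what (D) gives. In particular, the classification of the individual sums at $t=0$ and $t=1$ is left open for $r\ge2$. The non-reducibility statements concern $q$-series and make no claim about their limits as $q\to1$.

In \S\ref{special} we treat the reducible cases and show that both exclusions in (D) are needed. In \S\ref{operators} we construct operators that commute on reducible series. The proof of the main theorem is completed in \S\ref{proof}.

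\section{Special cases of main theorem}\label{special}

This section uses only part (A), which is proved in \S\ref{proofA}. We write $\bz^t(\bk)=\ve^{-k}\zeta_q^t(\bk)$ for an index of weight $k$. This normalization does not affect reducibility, and it amounts to replacing $\ve$ by $1$ in $F$ and $F_0$. With $y=x/(1-x)$ we have $x^{j-1}/(1-x)^j=y^{j-1}(1+y)$. Hence
\begin{equation}\label{depthone}
\sum_{m\ge1}g(q^m)\in\cP\qquad\text{for all }g\in y(1+y)\C[y].
\end{equation}
These $g$ are the rational functions of $x$ that vanish at $0$ and $\infty$ and have no pole except $1$.

\subsection{The three known families}\label{known}

If $w_1=0$, then \eqref{master} telescopes to
\[
1+\Psi^t(w)=\exp\sum_{n\ge1}\log\frac{1+(1-t)F(q^n)}{1-tF(q^n)}.
\]
By \eqref{depthone}, the coefficient of every monomial in $w_2,w_3,\ldots$ lies in $\cP[t]$. This gives case (a) and the case $l=h_1$. For $r=1$ it is the full height formula \cite[Theorem 3]{LW}.

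By \cite[Theorem 3]{OT}, every $\xi_0^0(k,l,h_1)$ is a polynomial in the $\zeta_q(n)$ over $\Q[q]$. This gives case (b), and shows that all $\bz^0(n,1,\ldots,1)$ are reducible. The remaining sums with $l=2$ are covered by $\bz^t(n,1)=\bz^0(n,1)+t\bz^0(n+1)+t\bz^0(n)$.

By the sum formula \cite[Theorem 2]{LW}, the sum of $\zeta_q^t(\bk)$ over the admissible indices of given weight and depth is a $\Q[t,q]$-linear combination of the $\zeta_q(n)$. This gives case (c) and the case $k=l+1$. So all ``if'' statements of the main theorem hold.

\subsection{A new family at $t=1/2$}

The theorem of Okuda and Takeyama forces us to exclude $t=0$ in (D). The next result does the same for $t=1/2$. We write $\{1\}^e$ for $e$ entries equal to $1$.

\begin{thm}\label{half}
The value $\zeta_q^{1/2}(3,\{1\}^e)$ is reducible for every odd $e$.
\end{thm}

The proof rests on an expression of depth two. For a polynomial $P(a,b)$ with $P(0,b)=0$, put
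\[
Z_2(P)=\sum_{m>n\ge1}\ \sum_{a,b\ge0}P(a,b)\,q^{am+bn}.
\]

\begin{lem}\label{threeones}
Let $\beta=1/(1-tu)$ and $\gamma=1+u\beta$. As power series in $u$,
\[
\sum_{e\ge0}\bz^t(3,\{1\}^e)u^e=Z_2\left(\frac{(\gamma^a-\beta^a)\beta^b}{(1-t)u}\right).
\]
\end{lem}

\begin{proof}
The part of \eqref{master} that is linear in $w_2,w_3,\ldots$ gives
\begin{equation}\label{heightone}
\sum_{j,e\ge0}\bz^t(j+2,\{1\}^e)(\alpha-1)^ju^e
=\sum_{m\ge1}\frac{\beta q^m}{(1-\alpha q^m)(1-\beta q^m)}\prod_{n=1}^{m-1}\frac{\gamma-\beta q^n}{1-\beta q^n}.
\end{equation}
The right-hand side equals
\[
\frac{\beta q}{(1-\alpha q)(1-\beta q)}\,
{}_3\phi_2\left[\begin{matrix}q,\alpha q,\beta q/\gamma\\ \beta q^2,\alpha q^2\end{matrix};q,\gamma q\right].
\]
This is symmetric in $\alpha$ and $\gamma$ by the transformation \cite[(III.9)]{GR}
\[
{}_3\phi_2\left[\begin{matrix}a,b,c\\ d,e\end{matrix};q,\frac{de}{abc}\right]
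=\frac{(e/a,de/bc;q)_\infty}{(e,de/abc;q)_\infty}\,
{}_3\phi_2\left[\begin{matrix}a,d/b,d/c\\ d,de/bc\end{matrix};q,\frac ea\right].
\]
Exchange $\alpha$ and $\gamma$ on the right of \eqref{heightone} and differentiate at $\alpha=1$. The result is
\[
\sum_{m>n\ge1}\frac{\beta q^m}{(1-\gamma q^m)(1-\beta q^m)(1-\beta q^n)}.
\]
Since $\gamma-\beta=(1-t)u\beta$, expanding the summand proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
For $\alpha,\alpha'\in1+u\C[[u]]$ put
\begin{gather*}
g(\alpha)=\sum_{m,a\ge1}\alpha^aq^{am},\qquad g^*(\alpha)=\sum_{m,a\ge1}(m-1)\alpha^aq^{am},\\
g(\alpha,\alpha')=\sum_{m>n\ge1}\ \sum_{a,b\ge1}\alpha^a\alpha'^bq^{am+bn}.
\end{gather*}
We write $\equiv$ when the coefficients of all positive powers of $u$ agree modulo $\cP$. Split the product $g(\alpha)g(\alpha')$ once by the order of $a,b$, and once by the order of $m,n$. In the second splitting, \eqref{depthone} applies to the terms $m=n$. We obtain
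\[
g(\alpha\alpha',\alpha)+g(\alpha\alpha',\alpha')+g^*(\alpha\alpha')=g(\alpha)g(\alpha')\equiv g(\alpha,\alpha')+g(\alpha',\alpha).
\]
Let $t=1/2$, $\beta'=1/(1+u/2)$ and $\theta=g(\beta)-g(\beta')$. Then $\beta=\gamma\beta'$, and Lemma \ref{threeones} gives
\begin{align*}
\frac u2\sum_{e\ge0}\bz^{1/2}(3,\{1\}^e)u^e
&=g(\gamma,\beta)-g(\beta,\beta)+g^*(\gamma)-g^*(\beta)\\
&\equiv g(\gamma)\theta+g(\beta,\beta')-g(\beta,\beta)+g^*(\gamma).
\end{align*}
The substitution $u\mapsto-u$ exchanges $\beta$ and $\beta'$ and inverts $\gamma$. Therefore
\[
\sum_{e\ \mathrm{odd}}\bz^{1/2}(3,\{1\}^e)u^{e+1}
\equiv\bigl(g(\gamma)-g(\gamma^{-1})\bigr)\theta-\tfrac12\theta^2+g^*(\gamma)+g^*(\gamma^{-1}).
\]
The first two terms have reducible coefficients by \eqref{depthone}. The coefficients of positive powers of $u$ in $g^*(\gamma)+g^*(\gamma^{-1})$ are combinations of $\sum(m-1)a^{2j}q^{am}$ with $j\ge1$. These are reducible as well. Indeed, $\sum ma^{2j}q^{am}=q\frac{d}{dq}\sum a^{2j-1}q^{am}$, and the ring generated by the Eisenstein series of even weight is stable under $q\frac d{dq}$ by Ramanujan's equations.
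\end{proof}

\section{Operators on relations}\label{operators}

The ideas of this section come from multiple Eisenstein series \cite{GKZ}. The map $\cT$ below is their Fourier expansion, studied in \cite{Bo,BT}. The operator $\delta$ corresponds to the derivation of weight $-2$ in \cite{BIM}, and the $\partial_n$ are modelled on Brown's derivations \cite{Br}. Bachmann and Kanno \cite{BK} proved that multiple Eisenstein series form an $\mathfrak{sl}_2$-algebra, isomorphic to the associated graded algebra of $q$-analogues. We therefore claim no novelty for the grading or for the existence of $\delta$. What we need is their explicit action on series of the shape \eqref{master}, with entries $1$ allowed, and we prove this directly.

\subsection{The operators $\cT$, $\delta$ and $\partial_n$}

Put $\varphi_a(x)=\sum_{d\ge0}d^{a-1}x^d/(a-1)!$. Then $\varphi_1=1+y$ and $a\varphi_{a+1}=y(1+y)\,d\varphi_a/dy$. So $\varphi_a$ is monic of degree $a$ in $y$, and $\varphi_2,\varphi_3,\ldots$ form a basis of $y(1+y)\C[y]$.

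Take variables $p_a$ $(a\ge1)$ and $f_a,X_a$ $(a\ge2)$ of weight $a$, and a variable $z$ of weight $1$. Put
\[
f(z)=\sum_{a\ge2}f_az^{-a},\qquad L(z)=\sum_{a\ge1}p_az^{-a},\qquad R(z)=\exp L(z)=1+\sum_{a\ge1}R_az^{-a}.
\]
Let $\cV$ be the direct sum of $\C[X]=\C[X_2,X_3,\ldots]$ and the vector space with one basis element $\sym M$ for each monomial $M=f_ap_{b_1}\cdots p_{b_n}$, $n\ge0$. It is graded by weight. The generating series of the basis is $S(f)=\sum_MM\sym M$. We write $S(g)$ for the result of replacing each $f_a$ by the coefficient $g_a$ of $z^{-a}$ in $g$. Operators on $\cV$ act on $S(f)$ coefficientwise.

Define a linear map $Z:\cV\to\C[[q]]$, multiplicative on $\C[X]$, by $Z(X_a)=\sum_{m\ge1}\varphi_a(q^m)$ and
\[
ZS(f)=\sum_{m\ge1}\Bigl(\sum_af_a\varphi_a(q^m)\Bigr)\exp\Bigl(\frac{p_1}2+\sum_{n=1}^{m-1}\sum_ap_a\varphi_a(q^n)\Bigr).
\]
Define $\delta$ as $\partial/\partial X_2$ on $\C[X]$, and by
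\begin{equation}\label{delta}
\delta S(f)=f_2+S(Af),\qquad Af=f_2(R-1)-p_1zf.
\end{equation}
It lowers the weight by $2$. Next, put
\[
\Pi(z)=\exp\sum_{\nu\ge1}\bigl(L(\nu)+L(z-\nu)\bigr),\qquad
\sigma(z)=\sum_{n\ge1}f(z+n)\prod_{\nu=1}^{n-1}R(z+\nu).
\]
We expand these at $z=0$, and denote the part of weight $n$ by a subscript $n$. Then $\Pi_0=1$ and $\Pi_1=\sigma_0=\sigma_1=0$. Using Euler's identity $\zeta(2,1)=\zeta(3)$, we also find
\[
\Pi_3=\zeta(3)(2p_2z-p_1z^2),\qquad\sigma_3=\zeta(3)(f_3+p_1f_2-2f_2z).
\]
Let $[g]_-$ be the part of $g$ with exponents of $z$ at most $-2$. Define $\cT$ on $\C[X]$ as the substitution $X_a\mapsto X_a+(2\pi i)^{-a}\zeta(a)$, and by
\[
\cT S(f)=\sum_{n\ge0}(2\pi i)^{-n}\Bigl(\sigma_n(0)+S\bigl([\Pi_nf+(\Pi\sigma)_nR]_-\bigr)\Bigr).
\]
The $n$-th term lowers the weight by $n$. So $\cT-1$ lowers the weight by at least $2$, and $\cT$ is invertible. The complex conjugate $\overline\cT$ differs from $\cT$ by the sign $(-1)^n$ in the $n$-th term.

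For odd $n\ge3$, let $2(2\pi i)^{-n}\zeta(n)\,\partial_n$ be the component of $\overline\cT^{-1}\cT$ that lowers the weight by $n$. From $\overline\cT^{-1}\cT=1+\overline\cT^{-1}(\cT-\overline\cT)$ we get
\begin{equation}\label{dthree}
\begin{gathered}
\partial_3S(f)=f_3+p_1f_2+S(Bf),\\
Bf=\bigl[(2p_2z-p_1z^2)f+(f_3+p_1f_2-2f_2z)R\bigr]_-.
\end{gathered}
\end{equation}
The map $\cT-1$ sends $\sym{f_a}$ to a constant, and $\sym{f_ap_b}$ to a combination of $1$ and the $\sym{f_c}$. Hence $\partial_n\sym{f_n}=1$. Expanding $\Pi$ to first order in the $p_b$, and $\sigma$ to order zero, we find for odd $n$ with $3\le n\le a+b-2$ that
\begin{equation}\label{dn}
\partial_n\sym{f_ap_b}=\left(\mathbf 1_{n=b}+(-1)^b\binom{n-1}{b-1}-(-1)^a\binom{n-1}{a-1}\right)\sym{f_{a+b-n}}.
\end{equation}

Finally, put $\cK=\ker(Z\cT)$ and $\cC=\cK+\C[X]$. Note that $1\notin\cK$ and $\sym{f_a}\notin\cK$, while $\sym{f_a}-X_a\in\cK$.

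\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[(i)] The spaces $\cK$ and $\cC$ are graded, and are stable under $\delta$ and all $\partial_n$. The commutator of any two of these operators maps $\cC$ into $\cK$.
\item[(ii)] If $Z(v)$ is reducible, then $\cT^{-1}v\in\cC$. In particular, the component of $v$ of highest weight lies in $\cC$.
\end{itemize}
\end{prop}

We deduce this from the behaviour of $Z(v)$ as $q$ tends to $1$ along a horocycle.

\subsection{An asymptotic formula}

Fix $\tau$ in the upper half-plane. For large integers $N$ put $T=N+\tau$ and $\hbar=2\pi i/T$, so that $\operatorname{Re}\hbar>0$. Let $\tilde q=e^{2\pi i\tau}$. For $v$ homogeneous of weight $k$, put $G(v)=(2\pi i)^k(Z\cT v)(\tilde q)$.

\begin{lem}\label{asymp}
If $v$ is homogeneous of weight $k$, then as $N\to\infty$,
\[
\hbar^k(Zv)(e^{-\hbar})=G(v)-\frac\hbar2G(\delta v)+o(\hbar).
\]
\end{lem}

\begin{proof}
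The formula is compatible with products in $\C[X]$, and it reads the same for $X_a$ and $\sym{f_a}$. So it suffices to treat $S(f)$. We compute modulo monomials of weight greater than $k$ in the $p_a,f_a$, that is, in a finite-dimensional algebra in which these variables are nilpotent. Implied constants may depend on $k$ and $\tau$.

The functions $E_a(z)=\hbar^a\varphi_a(e^{-\hbar z})$ have period $T$, and
\[
E_1(z)=\frac\hbar2+\frac\pi T\cot\frac{\pi z}T,\qquad aE_{a+1}=-E_a'.
\]
Put $f_\hbar=\sum f_aE_a$, $R_\hbar=\exp\sum p_aE_a$ and $H_\hbar(m)=e^{\hbar p_1/2}R_\hbar(1)\cdots R_\hbar(m-1)$. We have to expand
\[
\Sigma=\sum_{m\ge1}f_\hbar(m)H_\hbar(m).
\]
Write $m=jN+n$ with $-N/2<n\le N/2$, and attach to $m$ the point $\lambda=m-jT=n-j\tau$. These points lie in the half-lattice formed by the row $j=0$, $n\ge1$ and the full rows $j\ge1$. On it we define $H(n)=R(1)\cdots R(n-1)$ and, for $j\ge1$,
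\begin{equation}\label{H}
H(n-j\tau)=\Pi(n-j\tau)\exp\Bigl(\pi ip_1+\sum_{\nu=1}^{j-1}\sum_a(2\pi i)^ap_a\varphi_a(\tilde q^{\,\nu})\Bigr).
\end{equation}
At a fixed distance from the integers, $\Pi(z)=O(\log^k(2+|z|))$. Thus $H(\lambda)=O(|\lambda|^k)$, and along each row $H$ grows at most like a power of the logarithm.

\medskip\noindent\textbf{Step 1.} Let $\eta=1/(k+6)$. We show that for $|\lambda|\le2N^\eta$,
\begin{equation}\label{stepone}
H_\hbar(m)=H(\lambda)\Bigl(1+\frac\hbar2p_1\lambda+O(|\lambda|^3N^{-2})\Bigr).
\end{equation}
Put $\psi(z)=E_1(z)-\hbar/2-1/z-1/(z-T)$ and
\[
\omega(z)=\sum_{\nu=0}^{N-1}\psi(z+\nu)-\sum_{\nu\ge N}\Bigl(\frac1{z+\nu}+\frac1{z-\tau-1-\nu}\Bigr).
\]
Since $N\hbar/2=\pi i-\tau\hbar/2$, we have
\begin{equation}\label{period}
\sum_{\nu=0}^{N-1}E_1(z+\nu)=\pi i-\frac{\tau\hbar}2+\sum_{\nu\ge0}\Bigl(\frac1{z+\nu}+\frac1{z-\tau-1-\nu}\Bigr)+\omega(z).
\end{equation}
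On $|z|\le N/2$ each $\psi(z+\nu)$ is $O(1/N)$, and $\omega$ is holomorphic and $O(1)$. By Cauchy's estimate, each derivative of $\omega$ of order at least two is $O(N^{-2})$ on $|z|\le N/4$. Moreover
\[
\omega(z+1)-\omega(z)=\Bigl(E_1(z-\tau)-\frac1{z-\tau}\Bigr)-\Bigl(E_1(z)-\frac1z\Bigr)=O(N^{-2})
\]
for bounded $z$, so $\omega'(0)=O(N^{-2})$. Finally $\omega((1+\tau)/2)=0$, because $\psi(T-z)=-\psi(z)$. Hence $\omega$ and its derivatives are $O((1+|z|)^2N^{-2})$ on $|z|\le N/4$.

The classical formula $\sum_{\nu\in\Z}(z+\nu)^{-a}+\pi i\mathbf 1_{a=1}=(2\pi i)^a\varphi_a(e^{-2\pi iz})$, summed symmetrically for $a=1$, shows that
\[
H(\lambda-\tau)=H(\lambda)\exp\Bigl(\pi ip_1+\sum_{\nu\ge0}\bigl(L(\lambda+\nu)+L(\lambda-\tau-1-\nu)\bigr)\Bigr).
\]
We also have $H(\lambda+1)=R(\lambda)H(\lambda)$. Now go from $1$ to $m$ by $j$ steps of length $N$, followed by $|n-1|$ steps of length one. For the long steps use \eqref{period} and its derivatives. For the short steps use $E_a(z)=z^{-a}+\mathbf 1_{a=1}\hbar/2+O((1+|z|)N^{-2})$. This proves \eqref{stepone}.

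\medskip\noindent\textbf{Step 2.} We make $\Sigma$ converge rapidly, uniformly in $N$. Let $Y(z)=E_1(z)-\hbar=\hbar/(e^{\hbar z}-1)$. For $a\ge2$, $E_a$ is a homogeneous polynomial of degree $a$ in $Y$ and $\hbar$, divisible by $E_2=Y(Y+\hbar)$. Also
\[
Y(z+1)=Y^+:=\frac{e^{-\hbar}Y}{1+Y(1-e^{-\hbar})/\hbar}.
\]
Let $\mathfrak m=(Y,\hbar)$ in the ring of convergent power series in $Y$ and $\hbar$. Then
\[
f_\hbar\in Y(Y+\hbar)(f_2+\mathfrak m),\qquad
Y^\nu-R_\hbar\,(Y^+)^\nu\in Y^\nu(Y+\hbar)(\nu-p_1+\mathfrak m)
\]
for $\nu\ge1$, and $\nu-p_1$ is invertible. By induction on the degree, for each $J\ge1$ there is a polynomial $\phi(Y,\hbar)\in Y\bigl(f_2/(1-p_1)+\mathfrak m\bigr)$ with
\[
\rho:=f_\hbar-\phi(Y,\hbar)+R_\hbar\,\phi(Y^+,\hbar)\in Y\mathfrak m^{J+1}.
\]
Regard $\phi$ and $\rho$ as functions of $m$. For fixed $N$, $Y(m)$ decays exponentially, so telescoping gives
\begin{equation}\label{telescope}
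\Sigma=\phi(1)H_\hbar(1)+\sum_{m\ge1}\rho(m)H_\hbar(m).
\end{equation}

There is $c>0$ such that $Y(m)=O(|\lambda|^{-1}e^{-c|\lambda|/N})$. This is clear if $|\hbar\lambda|\le3\pi/2$. Otherwise $j\gg|\lambda|\gg N$, and it follows from $\operatorname{Re}(\hbar m)\gg m/N^2\gg|\lambda|/N$. In particular $Y(m)$, $E_a(m)$ and $\rho(m)$ are bounded. It follows that
\[
\rho(m)=O\bigl(|Y|(|Y|+|\hbar|)^{J+1}\bigr)=O(|\lambda|^{-J-2}),\qquad H_\hbar(m)=O(m^k)=O(N^k|\lambda|^k).
\]
For $J$ large, the terms of \eqref{telescope} with $|\lambda|>N^\eta$ therefore contribute $o(\hbar)$.

\medskip\noindent\textbf{Step 3.} Let $|\lambda|\le N^\eta$. From $Y(m)=1/\lambda-\hbar/2+O(|\lambda|N^{-2})$ we get $\phi(m)=\phi_0(\lambda)+\hbar\phi_1(\lambda)+O(|\lambda|N^{-2})$. Here $\phi_0,\phi_1$ are polynomials in $1/z$ with
\[
\phi_0=\frac{f_2}{(1-p_1)z}+O(z^{-2}),\qquad\phi_1=-\frac{f_2}{2(1-p_1)}+O(z^{-1}).
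\]
Thus $\chi=\phi_1+p_1z\phi_0/2+f_2/2$ is $O(1/z)$. Write $\nabla g(\lambda)=g(\lambda+1)-g(\lambda)$. Since $\nabla H=(R-1)H$, equation \eqref{stepone} gives
\begin{gather*}
\rho(m)H_\hbar(m)=\rho_0(\lambda)+\hbar\rho_1(\lambda)+O(|\lambda|^{k+3}N^{-2}),\\
\rho_0=fH+\nabla(\phi_0H),\qquad\rho_1=-\tfrac12(Af)H+\nabla(\chi H).
\end{gather*}
The errors add up to $O(N^{\eta(k+5)-2})=o(\hbar)$. Since $\rho\in\mathfrak m^{J+2}$, both $\rho_0$ and $\rho_1$ are $O(|\lambda|^{k-J-1})$. So for $J$ large we may extend their sums to the whole half-lattice, and sum row by row. The $\nabla$-terms contribute only $-\phi_0(1)-\hbar\chi(1)$, from the row $j=0$. On the other hand $\phi(1)H_\hbar(1)=\phi_0(1)+\hbar(\chi(1)-f_2/2)+o(\hbar)$. Hence
\begin{equation}\label{stepthree}
\Sigma=\sum_j\sum_nf(\lambda)H(\lambda)-\frac\hbar2\Bigl(f_2+\sum_j\sum_n(Af)(\lambda)H(\lambda)\Bigr)+o(\hbar).
\end{equation}

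\medskip\noindent\textbf{Step 4.} In the first double sum, the row $j=0$ gives $\sigma(0)$. For the other rows consider $\Xi(z)=\sum_{n\in\Z}f(z+n)\Pi(z+n)$. It has period $1$, has poles only at the integers, and tends to $0$ as $\operatorname{Im}z\to\pm\infty$. In particular its residue vanishes. Since $\Pi(z+1)=R(z)\Pi(z)$, its polar part at $0$ is $\tilde f=[\Pi(f+R\sigma)]_-$. By Liouville's theorem,
\[
\Xi(z)=\sum_{a\ge2}(2\pi i)^a\tilde f_a\,\varphi_a(e^{-2\pi iz}).
\]
Put $z=-j\tau$ and use \eqref{H}. The rows $j\ge1$ then add up to $ZS(\tilde f)$ at $\tilde q$, with each $p_a$ and $\tilde f_a$ multiplied by $(2\pi i)^a$. By the definition of $\cT$, this means $\sum_j\sum_nfH=G(S(f))$. The same holds with $Af$ in place of $f$. The lemma now follows from \eqref{stepthree} and \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(i) Let $v\in\cK$ have highest component $v_k$. Apply Lemma \ref{asymp} to the components of $\cT v$ in the identity $\hbar^k(Z\cT v)(e^{-\hbar})=0$. The limit gives $G(v_k)=0$ for all $\tau$, so $v_k\in\cK$. Hence $\cK$ is graded. If $v=v_k$, then $\cT v$ has no component of weight $k-1$, and the term of order $\hbar$ gives $\delta v\in\cK$.

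It follows that $\cK$ is spanned by the highest components of the elements of $\cT\cK=\ker Z$. As $Z$ is defined over $\Q$, both $\ker Z$ and $\cK$ are stable under complex conjugation. So $\overline\cT\cK=\cT\cK$. Therefore $\overline\cT^{-1}\cT$ preserves the graded space $\cK$, and so do its homogeneous components. On $\C[X]$, the operators $\delta$ and $\partial_n$ are differential operators with constant coefficients, so they commute there. This proves (i).

(ii) Choose homogeneous $v_\nu$, of weights $k_\nu$, such that the $Z\cT v_\nu$ form a $\C$-basis of $Z(\cV)$. Suppose that $\sum r_\nu(q)Z\cT v_\nu=0$ is a finite relation with non-zero $r_\nu\in\C(q)$. Write $r_\nu(e^{-\hbar})\sim c_\nu\hbar^{n_\nu}$ with $c_\nu\ne0$. By Lemma \ref{asymp}, the terms with minimal $n_\nu-k_\nu$ give $\sum c_\nu G(v_\nu)=0$ for all $\tau$, which is impossible. So the basis stays independent over $\C(q)$. Since $\cP$ is the $\C(q)$-span of $Z(\C[X])$, we get $Z(\cV)\cap\cP=Z(\C[X])=Z\cT(\C[X])$. This proves (ii).
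\end{proof}

\subsection{A test for double sums}

\begin{prop}\label{test}
Let $P(a,b)$ be a polynomial with $P(0,b)=0$. Put $Q(a,b)=P(a,b)-P(b,a)$ and $\Omega(a,b,c)=Q(a,b)+Q(b,c)+Q(c,a)$. If $Z_2(P)$ is reducible, then
\begin{gather}
\Omega(-d,0,d)=0,\label{odd}\\
\Omega(a,b,c)+\Omega(-a,-b,-c)=0\qquad\text{whenever }a+b+c=0.\label{even}
\end{gather}
\end{prop}

For the proof, let $\sym P\in\cV$ be the image of $P$ under the linear map that sends $\frac{a^{i-1}b^{j-1}}{(i-1)!(j-1)!}$ to $\sym{f_ip_j}$. By \eqref{depthone}, $Z\sym P-Z_2(P)$ is reducible.

\begin{lem}\label{gradedtest}
Let $P$ be homogeneous and $\sym P\in\cC$. If $\deg P$ is odd, then $P(d,-d)=P(d,0)$. If $\deg P$ is even, then $\Omega(a,b,c)=0$ whenever $a+b+c=0$.
\end{lem}

\begin{proof}
Since $1\notin\cK$, a commutator that lowers the weight of $\sym P$ to zero must kill $\sym P$.

Let $\deg P=n$ be odd. The case $n=1$ is trivial. For $n\ge3$ and $i+j=n+2$, formula \eqref{delta} gives $\delta\sym{f_ip_j}=(\mathbf 1_{i=2}-\mathbf 1_{j=1})\sym{f_n}$. With \eqref{dn} we obtain
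\[
[\delta,\partial_n]\sym{f_ip_j}=(-1)^j\binom n{j-1}+\mathbf 1_{j=1}.
\]
Hence $0=[\delta,\partial_n]\sym P=n!\,(P(1,0)-P(1,-1))$.

Let $\deg P$ be even, and let $m,n\ge3$ be odd with $m+n=\deg P+2$. By \eqref{dn}, $\partial_m\partial_n\sym P$ is the coefficient of $\frac{a^{m-1}b^{n-1}}{(m-1)!(n-1)!}$ in $P(a,b)-Q(a+b,-b)$. So $[\partial_m,\partial_n]\sym P$ is the same coefficient in $O(a,b)=\Omega(a,b,-a-b)$, and it vanishes. Also $O(a,0)=O(0,b)=0$, because $Q$ is even and antisymmetric. Thus $O$ is odd in $b$. Since $\Omega$ is alternating,
\[
O(a,b)=-O(a,-a-b)=O(a,a+b).
\]
A polynomial that is both periodic and odd in $b$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
By Proposition \ref{key}, $\cT^{-1}\sym P\in\cC$. This element differs from $\sym P$ by a combination of $1$ and the $\sym{f_c}$, so $\sym P\in\cC$. Apply Lemma \ref{gradedtest} to each homogeneous part of $P$. In odd degree, \eqref{even} is automatic and $\Omega(-d,0,d)=2P(d,-d)-2P(d,0)=0$. In even degree, the lemma gives both identities.
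\end{proof}

\section{Proof of main theorem}\label{proof}

In view of \S\ref{known}, it remains to prove (A) and the non-reducibility statements.

\subsection{The generating function: part (A)}\label{proofA}

In the sum defining $\Psi^t(w)$, collect the summation variables that are equal. A block of $i$ variables equal to $n$ contributes $t^{i-1}F(q^n)^i$, except that the first block has $F_0$ in place of one factor $F$. So the first block, at $m$, contributes $F_0/(1-tF)$ evaluated at $q^m$. Each $n<m$ contributes $1+F/(1-tF)$ evaluated at $q^n$. This is \eqref{master}.

Under \eqref{sub}, with $\Delta=(1-x)^r(1-x-\ve u_1x)$, we have $F_0=\ve^2xU/\Delta$ and $1+sF=V_s/\Delta$. Hence
\[
\Psi_0^t=\frac{\ve^2qU(q)}{V_{-t}(q)}\sum_{n\ge0}q^n\frac{U(q^{n+1})}{U(q)}\prod_{\nu=1}^n\frac{V_{1-t}(q^\nu)}{V_{-t}(q^{\nu+1})}.
\]
Since $U(q^{n+1})/U(q)=\prod_i(qc_i;q)_n/(c_i;q)_n$, this is the stated series.\qed

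\subsection{Specializations: part (B)}

\begin{lem}\label{symbol}
Put $W(z)=\sum_{j\ge1}w_jz^{-j}$, and specialize the $p_a$ and $f_a$ so that
\begin{equation}\label{Rf}
R=1+\frac W{1-tW},\qquad f=\frac{W-w_1/z}{1-tW}=\Bigl(1-\frac{tw_1}z\Bigr)(R-1)-\frac{w_1}z.
\end{equation}
Then $\ve^{-k}\Psi_k^t(w)=Z(v)$, where $v$ is the component of $S(f)$ of weight $k$ plus terms of lower weight. The element $v$ depends polynomially on $w$.
\end{lem}

\begin{proof}
Replace $\ve$ by $1$ in \eqref{master}, and give $w_j$ the weight $j$. The part of weight $a$ in $\log\frac{1+(1-t)F}{1-tF}$ is a polynomial $p_ay^a+\cdots$ divisible by $1+y$. So it is $p_a\varphi_a$ plus a combination of $\varphi_1,\ldots,\varphi_{a-1}$. Likewise the part of weight $a$ in $F_0/(1-tF)$ is $f_a\varphi_a$ plus a combination of $\varphi_2,\ldots,\varphi_{a-1}$. These corrections, and the factor $e^{p_1/2}$ in the definition of $Z$, affect only lower weights.
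\end{proof}

\begin{proof}[Proof of (B)]
Suppose that all $\Psi_k^t(w)$ are reducible and that neither (a) nor (c) holds. Take $R$ and $f$ as in \eqref{Rf}. Then $R_1=p_1=w_1\ne0$, and $f\neq0$. Also $R-1$ is not of the form $w_1/(z-c)$, since otherwise $W=w_1/(z-c+tw_1)$. Equivalently, the series
\[
\upsilon=(R_2-R_1z)(R-1)+R_1^2=\sum_{a\ge2}(R_2R_a-R_1R_{a+1})z^{-a}
\]
is not zero.

For $g\in z^{-2}\C[[1/z]]$, formulas \eqref{delta} and \eqref{dthree} read
\begin{align*}
(Ag)_a&=g_2R_a-R_1g_{a+1},\\
(Bg)_a&=2p_2g_{a+1}-R_1g_{a+2}+(g_3+R_1g_2)R_a-2g_2R_{a+1},
\end{align*}
where $2p_2=2R_2-R_1^2$. Substitution gives the two identities
\begin{gather}
(R_1B+A^2+2p_2A)g=3g_2\upsilon,\label{rankone}\\
[\delta,\partial_3]S(g)=3(R_2g_3-R_3g_2)+S([A,B]g).\label{comm}
\end{gather}

Let $\mathcal U$ be the space of those $g$ for which all components of $S(g)$ lie in $\cC$. By Proposition \ref{key} and Lemma \ref{symbol}, it contains $f$ and is stable under $A$ and $B$. For $g\in\mathcal U$, all components of \eqref{comm} lie in $\cK$. If $g'\ne0$, the lowest component of $S(g')$ is a non-zero multiple of some $\sym{f_a}$, which is not in $\cK$. Therefore
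\begin{equation}\label{twoconditions}
R_2g_3=R_3g_2,\qquad[A,B]g=0\qquad(g\in\mathcal U).
\end{equation}
By \eqref{rankone}, the second condition gives $g_2\,A\upsilon=(Ag)_2\,\upsilon$.

Since $R_1\ne0$, a series $g$ with $(A^jg)_2=0$ for all $j\ge0$ is zero. So $g_2\ne0$ for some $g=A^jf$, and hence $A\upsilon=\mu\upsilon$ with $\mu\in\C$. It follows that $(Ag)_2=\mu g_2$ on $\mathcal U$. Applying this to all $g=A^jf$ yields $Af=\mu f$. Thus
\[
f_2(R-1)=(w_1z+\mu)f,\qquad \upsilon_2(R-1)=(w_1z+\mu)\upsilon.
\]
In particular $f_2\ne0$, and $\upsilon$ is a multiple of $f$. Inserting these facts in the definition of $\upsilon$, we see that $1/f$ is a quadratic polynomial.

We have $f_2R_a=w_1f_{a+1}+\mu f_a$ for $a\ge2$. So the first condition in \eqref{twoconditions} becomes $f_3^2=f_2f_4$, which says that the quadratic has no constant term. Hence for some $u\in\C$,
\[
f=\frac{f_2}{z(z-u)},\qquad R-1=\frac{w_1z+\mu}{z(z-u)}.
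\]
Here $\mu\ne0$, because $R-1\ne w_1/(z-u)$. The last expression in \eqref{Rf} now reads
\[
f_2=(1-tw_1/z)(w_1z+\mu)-w_1(z-u),
\]
which forces $t=0$. Then $W=w_1/z+f$, and (b) holds.
\end{proof}

\subsection{Individual sums: part (C)}

Assume that \eqref{trivial} fails, and put $h=h_1$, $e=l-h$ and $D=k-l$. Thus $l\ge3$, $e\ge1$ and $D\ge2$.

\begin{prop}\label{coefficient}
The coefficient of $t^{l-2}$ in $\xi_0^t(k,l,h_1,\ldots,h_r)$ is not reducible.
\end{prop}

This implies (C). Indeed, the coefficient of $t^{l-1}$ is reducible by \eqref{depthone}. So modulo $\cP$ the sum is a polynomial in $t$ of degree exactly $l-2$. It has at most $l-2$ zeros, and they are algebraic because the automorphisms of $\C$ permute them.

To prove the proposition, we evaluate \eqref{odd} and \eqref{even} at the smallest integers where they are not trivial. We first set up the notation.

Let $\Lambda$ be the set of tuples $(d_1,\ldots,d_h)$ obtained from the indices in $I_0(k,l,h_1,\ldots,h_r)$ by deleting the entries $1$ and subtracting $1$ from the others. It is stable under permutations. Call a part \emph{free} if it is at least $r$. The non-free parts are the same in all tuples, up to order, and the $h_r$ free parts are restricted only by $\sum d_i=D$. Let $d_1^*\le\cdots\le d_h^*$ be the tuple in $\Lambda$ whose free parts, except possibly the last, equal $r$. Let $\nu(p,j)$ be the average over $\Lambda$ of the number of $p$-element sets of positions whose parts add up to $j$. Then:
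\begin{itemize}
\item the least $j$ with $\nu(p,j)>0$ is $s_p=d_1^*+\cdots+d_p^*$, and $\sum_j\nu(p,j)=\binom hp$;
\item if $1\le p\le h-2$ and $d_p^*$ is free, then $d_p^*=d_{p+1}^*=r$;
\item $\nu(1,j)$ is an integer unless $h_r\ge2$ and $j\ge r$, and in that range it is non-increasing in $j$.
\end{itemize}

Put $\pi_{i,j}(a)=\binom{a+i-1}{i+j-1}$, so that $x^j/(1-x)^{i+j}=\sum_{a\ge0}\pi_{i,j}(a)x^a$ for $i\ge1$. For integers $a$,
\begin{equation}\label{support}
\pi_{i,j}(a)=0\quad\text{if }-i<a<j.
\end{equation}
The coefficient of $t^{l-2}$ comes from cutting each index into two blocks. It equals $\ve^kZ_2(P)$, where a cut whose first block has depth $i$ and weight $i+j$ contributes $\pi_{i,j}(a)\pi_{l-i,D-j}(b)$ to $P$.

To count the cuts, append $e$ zeros to each tuple. For a non-empty proper subset $I\subset\{1,\ldots,l\}$, let $i=|I|$, let $d_I$ be the sum of its parts, and let $e_I$ be its number of zeros. There are $(i-e_I)(i-1)!(l-i)!$ orderings that have first block $I$ and start with a non-zero part. So, after multiplying $P$ by a positive constant, $Q(a,b)=P(a,b)-P(b,a)$ is the average over $\Lambda$ of
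\begin{equation}\label{Q}
\sum_I(i-1)!\,(l-i-1)!\,(ei-le_I)\,\pi_{i,d_I}(a)\,\pi_{l-i,D-d_I}(b).
\end{equation}
If $Z_2(P)$ is reducible, Proposition \ref{test} gives, for all $n$ and $j$,
\begin{gather}
Q(-n,0)-Q(-n,n)+Q(0,n)=0,\label{On}\\
\begin{split}
Q(-n,j)-Q(-n,n-j)&-Q(-j,n)+Q(j-n,n)\\
&+Q(j,n-j)+Q(-j,j-n)=0.
\end{split}\label{En}
\end{gather}

Let $p$ be the largest integer in $[0,h-1]$ with $s_p\le h-p$. Put
\begin{gather*}
m=h-p,\qquad s=s_p,\qquad \ell=l-m=p+e,\qquad M=D\ell-(e-1)m,\\
\nu_j=\nu(p,j),\qquad\beta=\frac{\nu(p+1,m)}m,\qquad
c_j=\sum_{i=0}^j(-1)^{j-i}\binom{j+\ell-1}{j-i}\nu_i.
\end{gather*}
Then $s\le m\le s_{p+1}$ and $m<l$. Also $m<D$, since $m=D$ would give $p=0$ and $s_1=1<m$. Hence $M=pD+e(D-m)+m>0$. We have $c_j=0$ for $j<s$ and $c_s=\nu_s>0$. Binomial inversion gives
\begin{equation}\label{inversion}
\nu_m=\sum_{j=0}^m\binom{l-1}{m-j}c_j.
\end{equation}

\begin{lem}\label{palindrome}
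If $Z_2(P)$ is reducible, then
\begin{align}
c_m&=(-1)^mc_0+\beta M,\label{c0}\\
c_{m-1}&=(-1)^mc_1+\beta\ell&&\text{if }m\ge3,\label{c1}\\
c_{m-j}&=(-1)^mc_j&&\text{if }2\le j\le m-2.\label{cj}
\end{align}
\end{lem}

\begin{proof}
Take $n=m$ in \eqref{On} and \eqref{En}. By \eqref{support}, the terms $Q(0,m)$, $Q(j,m-j)$ and $Q(-j,j-m)$ vanish for $0<j<m$, because $m<D$ and $m<l$.

For $a\ge1$ and $b\ge0$, a subset $I$ contributes to $Q(-a,b)$ only if $|I|\le a$ and $D-d_I\le b$. When $a,b\le m$, this leaves three kinds of subsets:
\begin{enumerate}
\item $I$ consists of $m$ non-zero parts;
\item $I$ consists of $m-1$ non-zero parts, and $D-d_I=m$;
\item $I$ is a subset of the second kind together with one zero.
\end{enumerate}
Put $\kappa=(-1)^{m+D-1}m!\,(\ell-1)!\,e$. The first kind contributes $(-1)^j\kappa c_j$ to $Q(-m,j)$. The second kind gives $Q(1-m,m)=(-1)^{m-1}\kappa\beta\ell$. The second and third kinds add
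\[
(-1)^{m-1}\kappa\beta\bigl(\ell(D-1)-(em-l)\bigr)=(-1)^{m-1}\kappa\beta M
\]
to $Q(-m,m)$. There are no other contributions, and the three relations follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coefficient}]
Suppose that $Z_2(P)$ is reducible. We reach a contradiction in each of five cases.

\medskip\noindent\textbf{Case 1: $2s>m$.} Here $c_{m-s}=0\ne c_s$, so \eqref{cj} excludes $s\le m-2$. If $s=m$, then $\beta=0$, which contradicts \eqref{c0}. So $s=m-1$ and $m\ge3$. Now \eqref{c1}, \eqref{c0} and \eqref{inversion} give
\begin{equation}\label{caseone}
\nu_{m-1}=\beta\ell,\qquad\nu_m>(l-1)\nu_{m-1}.
\end{equation}
As $\beta>0$, we have $d_{p+1}^*=1$. Hence $p=m-1$ and $h=2m-1$.

If $r=1$, then $\nu_j$ is proportional to $\binom{j-1}{m-2}\binom{D-j-1}{m-1}$, so $\nu_m\le(m-1)\nu_{m-1}$. If $r\ge2$, all tuples have the same number $n\ge m$ of parts equal to $1$. Then $\nu_{m-1}=\binom n{m-1}$ and $m\beta=\binom nm$, so $\ell=m^2/(n-m+1)$. Consequently
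\[
\nu_m\le(h-n)\binom n{m-2}\le\frac{(m-1)^2}{n-m+2}\,\nu_{m-1}<\ell\,\nu_{m-1}.
\]
Both estimates contradict \eqref{caseone}.

\medskip\noindent\textbf{Case 2: $2s=m$.} Lemma \ref{palindrome} shows that $c_j\ge0$ for all $j\le m$. Hence $\nu_m\ge\binom{l-1}s\nu_s$. If $d_p^*$ is not free, then $\nu_s\ge1$. This is impossible, since $p\le s\le h/2$ gives $\nu_m<\binom hp\le\binom{l-1}s$. If $d_p^*$ is free, then $s+r=s_{p+1}\ge2s$, so $p=1$ and $s=r$. Then $\nu_m\le\nu_s$, again a contradiction.

\medskip\noindent\textbf{Case 3: $0<2s<m$.} We have $d_{p+1}^*\ge m-s>d_p^*$, so $d_p^*$ is not free. Every tuple thus contains $d_1^*,\ldots,d_p^*$, and its other parts are at least $d_{p+1}^*$. Any other choice of $p$ parts has sum at least $s_{p+1}-d_p^*\ge m-s$, and can have sum $m-s$ only if $p=1$. So $c_s=\nu_s=1$, and
\[
c_j=(-1)^{j-s}\binom{j+\ell-1}{j-s}+\mathbf 1_{j=m-s}\,\nu_{m-s}\qquad(s\le j\le m-s).
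\]
The binomial coefficient increases strictly with $j$.

If $m-2s\ge3$, then \eqref{cj} fails for $j=s+1$.

If $m-2s=2$, then $c_{m-s}>1$, so \eqref{cj} forces $s=p=1$, $m=4$ and $h=5$. By \eqref{c0}, $c_4=\nu_4-(l-1)\nu_3-\binom{l-1}3\ge0$. Thus $\nu_4\ge10>h$, which is impossible.

If $m-2s=1$, then \eqref{c1} or \eqref{cj} gives $c_{s+1}\ge-1$, that is, $\nu_{s+1}\ge s+\ell-1\ge2$. Hence $p=1$, $h=2s+2$ and $\beta\ge2/m$. Lemma \ref{palindrome} also gives $c_j\ge0$ for $s+2\le j\le m$. Since $M>D>m(s+1)$, we obtain the contradiction
\[
\nu_m\ge\binom{l-1}{s+1}-\binom{l-1}s+\beta M>2(s+1)=h.
\]

\medskip\noindent\textbf{Case 4: $s=0$ and $e\ge2$.} Now $p=0$, $m=h$, all parts are at least $h$, and $c_j=(-1)^j\binom{j+e-1}j$. Relation \eqref{c0} forces $m$ to be even and $\beta>0$. Then \eqref{c1} forces $m=2$. So $d_1^*=2$, and \eqref{c0} becomes
\[
(e+2)(e-1)=\nu(1,2)\bigl(e(D-2)+2\bigr).
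\]
If $r=2$ or $D=4$, then $\nu(1,2)=2/(D-3)$, and $(e-2)(e+1)(D-3)=2(e+2)$. This is impossible modulo $e+1$. Otherwise $\nu(1,2)=1$ and $D\ge5$, and the equation reads $e(e+3-D)=4$. Its only solution is $e=4$, $D=6$, which belongs to the entries $5,3,1,1,1,1$.

For these entries we use \eqref{En} with $(n,j)=(3,1)$. Its last two terms vanish. The terms of $Q/24$ that contribute to the others are
\[
4\pi_{1,4}(a)\pi_{5,2}(b)+2\pi_{2,4}(a)\pi_{4,2}(b)+2\pi_{2,6}(a)\pi_{4,0}(b)+4\pi_{3,6}(a)\pi_{3,0}(b).
\]
The values at $(-3,1)$, $(-3,2)$, $(-1,3)$, $(-2,3)$ are $-52$, $-88$, $28$, $88$. Since $-52+88-28+88\ne0$, relation \eqref{En} fails.

\medskip\noindent\textbf{Case 5: $s=0$ and $e=1$.} Here $l=h+1$ and $h\ge2$. Relation \eqref{c0} gives $\beta=0$, so all non-zero parts are at least $l$. We use \eqref{En} with $(n,j)=(l,1)$.

Only the set of all non-zero parts contributes to $Q(-l,1)$ and $Q(-l,l-1)$. These two terms cancel, as $\pi_{1,0}=1$. We have $Q(1,l-1)=0$ since $D>l$, and $Q(-1,1-l)=0$ since $\sum_{|I|=1}(1-le_I)=0$. What remains is $Q(-h,l)=Q(-1,l)$. Put $n_0=\nu(1,l)$. The subsets that contribute to $Q(-h,l)$ are the set of all non-zero parts, and this set with one part $l$ either removed or replaced by the zero. From \eqref{Q} we get
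\begin{align*}
Q(-h,l)&=(-1)^{D-1}(h-1)!\,\bigl((-1)^hh+n_0(D-1)\bigr),\\
Q(-1,l)&=(-1)^{D-1}n_0\mathbf 1_{h=2}.
\end{align*}
For $h=2$ these differ. For $h\ge3$, equality requires $n_0=h/(D-1)$, which is not an integer. Then $r=l$ and all parts are free. But in that case
\[
n_0=\frac{h(h-1)}{D-hl+h-1}>\frac h{D-1}.
\]
This contradiction finishes the proof.
\end{proof}

\subsection{The case $r=1$: part (D)}

Let $t\ne0,1/2$ be real. We first treat two families, and then reduce all other sums to them with $\delta$ and $\partial_3$. By Lemma \ref{symbol}, each $\ve^{-k}\xi_0^t(k,l,h)$ is of the form $Z(v)$, with the component $v_k$ read off from $S(f)$. We call the class of $v_k$ in $\cV/\cC$ the \emph{symbol} of the sum. By Proposition \ref{key}, a sum with non-zero symbol is not reducible.

\begin{lem}\label{edges}
The values $\bz^t(n,1,1)$ for $n\ge3$ and $\bz^t(3,\{1\}^e)$ for $e\ge2$ are not reducible. If the weight is odd, their symbols are not zero.
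\end{lem}

\begin{proof}
Each of these values, of weight $k$ say, is congruent modulo $\cP$ to some $Z_2(P)$ with $\deg P\le k-2$, as we show below. By Proposition \ref{key}, its symbol is then the class of $\sym{P^*}$, where $P^*$ is the part of $P$ of degree $k-2$. So it suffices to check that \eqref{odd} fails, and that $P^*(1,-1)\ne P^*(1,0)$ for odd $k$.

By \S\ref{known}, $\bz^t(n,1,1)$ is congruent to $t\bz^0(n,2)$, so we may take $P=t\binom a{n-1}b$. Then $\Omega(-1,0,1)=(-1)^nt$ and $P^*(1,-1)-P^*(1,0)=-t/(n-1)!$.

For $\bz^t(3,\{1\}^e)$ we take $P$ from Lemma \ref{threeones}. The generating series of $\Omega(-1,0,1)$ is then
\[
(1-\beta)(1-\gamma^{-1})=-t\sum_{e\ge2}\bigl(t^{e-1}-(t-1)^{e-1}\bigr)u^e,
\]
and no coefficient vanishes for real $t\ne0,1/2$. Moreover
\[
(e+1)!\,\bigl(P^*(1,-1)-P^*(1,0)\bigr)=\frac{t^{e+1}+(1-t)^{e+1}-1}{1-t}.
\]
The numerator is strictly convex on the real line. Its only real zeros are therefore the simple zeros $0$ and $1$, and the quotient vanishes only at $t=0$.
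\end{proof}

\begin{proof}[Proof of (D)]
Assume that \eqref{trivial} fails, and put $h=h_1$ and $D=k-l$ again. If $l=3$ or $D=2$, then $h\in\{1,2\}$. The sum with $h=1$ is one of the values in Lemma \ref{edges}. By \S\ref{known}, the sum with $h=2$ is its negative modulo $\cP$. So we may assume that $n=\min(D-2,l-3)$ is at least $1$.

Put $\mu=u_3-u_1u_2$. For $r=1$, formula \eqref{Rf} gives
\[
f=\frac{u_3}{z^2-(u_1+tu_2)z-t\mu},\qquad R-1=\frac{u_2z+\mu}{z^2-(u_1+tu_2)z-t\mu}.
\]
Hence $Af=\mu f$. The series $\upsilon$ has the same denominator and is $O(z^{-2})$, so it is a multiple of $f$. By \eqref{rankone} the same is true of $Bf$, and the coefficient of $z^{-2}$ gives $Bf=\mu(u_1+(1-2t)u_2)f$.

Let $\bar S$ be the image of $S(f)$ modulo $\cC$. Each of its components is a polynomial in $u_1,u_2,u_3$. By \S\ref{known}, Lemma \ref{symbol} and Proposition \ref{key}, it vanishes when $u_2u_3\mu=0$. So we can write
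\[
\bar S=u_2u_3\mu\sum_{a,b,c\ge0}\theta_{a,b,c}\,u_1^au_2^b\mu^c,\qquad\theta_{a,b,c}\in\cV/\cC.
\]
Let $\theta_{a,b,c}=0$ if a subscript is negative. The two eigenvalues give
\[
\delta\theta_{a,b,c}=\theta_{a,b,c-1},\qquad
\partial_3\theta_{a,b,c}=\theta_{a-1,b,c-1}+(1-2t)\theta_{a,b-1,c-1}.
\]
Comparing coefficients, the symbol of $\xi_0^t(k,l,h)$ is
\begin{equation}\label{thetasum}
\sum_{c\ge0}(-1)^{c-h}\binom{c+1}{h-1}\theta_{D-2-c,\,l-3-c,\,c}.
\end{equation}
This formula holds for every sum with $r=1$. In particular $-\theta_{a,0,0}$ and $-\theta_{0,b,0}$ are the symbols of $\bz^t(a+3,1,1)$ and $\bz^t(3,\{1\}^{b+2})$. By Lemma \ref{edges}, $\theta_{a,b,0}\ne0$ whenever $ab=0$ and $a+b$ is even.

The last term of \eqref{thetasum} has $c=n$. It is a non-zero multiple of some $\theta_{a,b,n}$ with $ab=0$, because $h\le\min(D,l-1)=n+2$. Apply $\delta^n$ if $a+b$ is even, and $\partial_3\delta^{n-1}$ if $a+b$ is odd. All earlier terms are killed. Since $t\ne1/2$, the last term becomes a non-zero multiple of some $\theta_{a',b',0}$ with $a'b'=0$ and $a'+b'$ even. So the symbol is not zero, and the sum is not reducible.
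\end{proof}

\begin{thebibliography}{99}
\bibitem{AKO} T. Aoki, Y. Kombu and Y. Ohno, A generating function for sums of multiple zeta values and its applications, Proc. Amer. Math. Soc. 136 (2008), 387--395.
\bibitem{AOW} T. Aoki, Y. Ohno and N. Wakabayashi, On generating functions of multiple zeta values and generalized hypergeometric functions, Manuscripta Math. 134 (2011), 139--155.
\bibitem{BIM} H. Bachmann, J.-W. van Ittersum and N. Matthes, Formal multiple Eisenstein series and their derivations, arXiv:2312.04124.
\bibitem{BK} H. Bachmann and H. Kanno, The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series, arXiv:2609.03777.
\bibitem{BT} H. Bachmann and K. Tasaka, The double shuffle relations for multiple Eisenstein series, arXiv:1501.03408.
\bibitem{Bo} O. Bouillot, The algebra of multitangent functions, J. Algebra 410 (2014), 148--238.
\bibitem{Br} F. Brown, On the decomposition of motivic multiple zeta values, arXiv:1102.1310.
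\bibitem{GKZ} H. Gangl, M. Kaneko and D. Zagier, Double zeta values and modular forms, in: Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{HMS} M. Hirose, H. Murahara and S. Saito, Interpolated polynomial multiple zeta values of fixed weight, depth, and height, arXiv:2211.00265.
\bibitem{Li} Z. Li, Sum of multiple $q$-zeta values, Proc. Amer. Math. Soc. 138 (2010), 505--516.
\bibitem{LP} Z. Li and E. Pan, Sum of interpolated finite multiple harmonic $q$-series, arXiv:1811.09199.
\bibitem{LQ} Z. Li and C. Qin, Some relations of interpolated multiple zeta values, arXiv:1608.04835.
\bibitem{LW} Z. Li and N. Wakabayashi, Sum of interpolated multiple $q$-zeta values, arXiv:1710.04025.
\bibitem{LWang} Z. Li and Z. Wang, Interpolated multiple $t$-values of general level with fixed weight, depth and height, arXiv:2504.14599.
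\bibitem{OZ} Y. Ohno and D. Zagier, Multiple zeta values of fixed weight, depth, and height, Indag. Math. 12 (2001), 483--487.
\bibitem{OT} J. Okuda and Y. Takeyama, On relations for the multiple $q$-zeta values, Ramanujan J. 14 (2007), 379--387.
\bibitem{T} Y. Takeyama, A $q$-analogue of non-strict multiple zeta values and basic hypergeometric series, Proc. Amer. Math. Soc. 137 (2009), 2997--3002.
\bibitem{W} N. Wakabayashi, Interpolation of $q$-analogue of multiple zeta and zeta-star values, arXiv:1609.01197.
\bibitem{Y} S. Yamamoto, Interpolation of multiple zeta and zeta-star values, J. Algebra 385 (2013), 102--114.
\end{thebibliography}

\end{document}
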